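\documentclass[aps,prd,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\eop}{\hfill$\Box$\medskip}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}
\title{Quasicrossings and mode exchange in the annular billiard at arbitrarily high energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that, for almost every radius of the inner disk, every interval of shifts of this disk contains infinitely many exponentially narrow quasicrossings with whispering gallery levels, and infinitely many complete exchanges between regular and irregular states.
\end{abstract}
\maketitle

\section{Introduction}

Quantum chaos is concerned with the traces that classical motion leaves in spectra and wave functions. Planar billiards suit this question well, because nothing but the boundary enters them. The annular billiard is the unit disk with a circular hole of radius $r$ whose center is shifted by $\delta$. Rays with impact parameter $L>r+\delta$ miss the hole forever and fill the whispering gallery tori. We call the rest of the phase space irregular. For $\delta>0$ it typically shows a chaotic sea with islands.

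No ray passes from one part to the other, but a wave can. Such dynamical tunneling was studied in this billiard by Bohigas et al.\ \cite{bohigas} and by Doron and Frischat \cite{doron}. It is strongest at quasicrossings, where two levels of equal symmetry come close and, according to von Neumann and Wigner \cite{wigner}, should repel. Bolotin, Cherkaskiy, Lukin and Vakulchik \cite{source} varied $\delta$ at fixed $r$ and computed one quasicrossing of a whispering gallery level with a chaotic one. They observed an exchange of the wave functions, intermediate states shared between both parts of the phase space, and tunneling.

Rigorous work has mainly aimed at Percival's picture \cite{percival}, in which each state belongs to one part. Hassell's method of parameter variation \cite{hassell} led Gomes to a proof of this picture for a density-one set of states in almost every mushroom billiard \cite{gomes}. Related results concern KAM tori \cite{gh} and bouncing ball modes \cite{lz}. The deformations used there make levels drift at leading order. The shift $\delta$ is of a different kind. It changes neither the area nor the perimeter, and the levels are not monotone in it. They might conceivably just oscillate between neighboring whispering gallery levels. We know of no earlier proof that the quasicrossing of \cite{source} recurs at high energy.

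In the present work we prove the following for almost every $r$, for every interval of shifts however short, and for every band of whispering gallery tori.
\begin{itemize}
\item At least $cK^2(\log K)^{1/90}$ quasicrossings occur with the $O(K^2)$ levels of the band that have wave number below $K$. Hence their mean number per level tends to infinity. This holds for every transcendental $r$ (Theorem \ref{t1}).
\item Infinitely many levels turn from a pure whispering gallery state into an irregular one and pass through hybrids of every proportion (Theorem \ref{t3}).
\end{itemize}
On the way we show that, at a typical fixed parameter, regular and irregular states separate with no exceptional subsequence (Theorem \ref{t2}).

The proof compares two scales. A shift blocks a family of periodic polygons, and we deduce that the wave numbers near $k$ move on average by at least $ck^{-1/2}$. The elementary bound for the gaps between whispering gallery levels is $Ck^{-1/2}$, which just fails to force a crossing. An arithmetic argument improves this bound in almost all spectral windows.

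By a quasicrossing we mean an exponentially close approach of two levels of equal parity. For an exactly circular hole we do not prove that the gap stays positive. We prove it for generic holes arbitrarily close to a circle (Corollary \ref{cor}).

\section{Problem Setup and Method Description}

A slightly more general hole costs no extra work. Let $B$ be a smooth convex body of positive curvature, symmetric about the $x_1$-axis, with the origin in its interior. Put
\[
O=\delta e_1+rB,\qquad \Gamma=\partial O,\qquad \Omega=\{|x|<1\}\setminus O,\qquad \rho=\max_{x\in O}|x|.
\]
We always assume $\rho<1$. In the annular billiard $B$ is the unit disk and $\rho=r+\delta$. Throughout, $I$ is a closed interval of shifts, $\rho_I=\max_I\rho$, and $\Lambda\subset(\rho_I,1)$ is a closed interval. Both have positive length. Constants $c,C>0$ do not depend on the energy.

Let $H=-\Delta$ in $\Omega$ with the Dirichlet condition. Its eigenfunctions are taken real, normalized, even or odd in $x_2$, and extended by zero to $O$. In each parity class the wave numbers are ordered as $k_1(\delta)\le k_2(\delta)\le\dots$. We call the continuous function $k_j$ the $j$-th level.

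The empty disk has the orthonormal modes
\[
\varphi_\alpha=c_\alpha J_m(z_\alpha|x|)\cos m\theta\quad\text{or}\quad c_\alpha J_m(z_\alpha|x|)\sin m\theta,\qquad L_\alpha=m/z_\alpha\in[0,1),
\]
where $z_\alpha=j_{m,n}$ is a zero of $J_m$ and $c\le c_\alpha\le Cz_\alpha^C$. The distribution of the impact parameter in a state $u$ is the probability measure
\[
\mu_u(A)=\sum_{L_\alpha\in A}|a_\alpha|^2,\qquad a_\alpha=\langle u,\varphi_\alpha\rangle .
\]
It takes the place of the momentum profile of the Husimi--Poincar\'e function used in \cite{source}.

We use two counting results. The interval $[k,k+1]$ contains $O(k)$ levels of $\Omega$ \cite{seeley}. The interval $[k-1/k,k+1/k]$ contains $O(k^{2/3})$ of the $z_\alpha$ \cite{kf}.

We also use standard properties of Bessel functions \cite{olver}. Put
\[
S_\varrho(L)=L\operatorname{arccosh}(L/\varrho)-\sqrt{L^2-\varrho^2}\quad(L>\varrho),\qquad S_\varrho(L)=0\quad(L\le\varrho).
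\]
This function is continuous, decreases in $\varrho$, and increases strictly in $L\ge\varrho$. Kapteyn's inequality gives
\begin{equation}\label{kap}
|\varphi_\alpha|+|\nabla\varphi_\alpha|\le Cz_\alpha^Ce^{-z_\alpha S_\varrho(L_\alpha)}\qquad\text{for }|x|\le\varrho .
\end{equation}
Debye's expansions, applied on a part of $[\varrho_1,\varrho_2]\subset(0,1)$ away from the turning point, give
\begin{equation}\label{low}
\int_{\varrho_1}^{\varrho_2}J_m(z_\alpha\varrho)^2d\varrho\ge cz_\alpha^{-1}e^{-2z_\alpha S_{\varrho_1}(L_\alpha)} .
\end{equation}
When $m/s$ stays in a compact subset of $(0,1)$, they also show that the zeros $s=j_{m,n}$ satisfy
\begin{equation}\label{deb}
G(s,m):=\sqrt{s^2-m^2}-m\arccos(m/s)=\pi(n-\tfrac14)+O(1/s).
\end{equation}

Let $\chi(|x|)$ be a smooth cutoff that vanishes near $\{|x|\le\rho\}$ and equals $1$ for $|x|\ge\varrho$. By (\ref{kap}),
\begin{equation}\label{qm}
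\|(H-z_\alpha^2)\chi\varphi_\alpha\|+\|(1-\chi)\varphi_\alpha\|\le Cz_\alpha^Ce^{-z_\alpha S_\varrho(L_\alpha)} .
\end{equation}
So if $L_\alpha\in\Lambda$ and $z_\alpha$ is large, then for every $\delta\in I$ some level of the parity of $\alpha$ lies within $e^{-cz_\alpha}$ of $z_\alpha$. These are the whispering gallery levels.

Finally, for an eigenfunction $u$ with wave number $k$ put
\[
v=\int_\Gamma|\partial_nu|^2\,V\,ds,
\]
where $V>0$ is the normal velocity of $\Gamma$ when $r$ grows. Rellich's identity gives $v\le Ck^2$. Green's formula reads $(z_\alpha^2-k^2)a_\alpha=\int_\Gamma\varphi_\alpha\partial_nu\,ds$. Combining it with (\ref{kap}), and with the dual of the trace map $H^{3/4}\to L^2(\Gamma)$, we get
\begin{equation}\label{green}
|z_\alpha^2-k^2|\,|a_\alpha|\le Cz_\alpha^Cv^{1/2}e^{-z_\alpha S_\rho(L_\alpha)},\qquad
\sum_\alpha(z_\alpha^2-k^2)^2z_\alpha^{-3/2}|a_\alpha|^2\le Cv .
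\end{equation}
Two consequences will be needed. For $b>\rho_I$ and $0<\gamma<S_{\rho_I}(b)$, uniformly in $\delta\in I$,
\begin{equation}\label{loc}
\sum_{|z_\alpha-k|>1/k}|a_\alpha|^2\le Ck^{3/2}v,\qquad
\sum_{L_\alpha\ge b,\ |z_\alpha-k|\ge e^{-\gamma k}}|a_\alpha|^2\le Ck^{-1/2}.
\end{equation}
The first follows from the second bound in (\ref{green}). For the other, use the first bound in (\ref{green}) when $|z_\alpha-k|\le k/2$, and the second bound otherwise.

\section{Quasicrossings of Quantum States under the Shift}

Call a pair $(j,\alpha)$ with $L_\alpha\in\Lambda$ a \emph{passage} if the $j$-th level of the parity of $\alpha$ lies below $z_\alpha-1/z_\alpha$ for one $\delta\in I$ and above $z_\alpha+1/z_\alpha$ for another.

Every passage with large $z_\alpha$ produces a quasicrossing. To see this, consider the window $|k-z_\alpha|\le e^{-cz_\alpha}$, which always contains a level. The shifts at which it contains a level of index $\le j$ form a nonempty closed set. So do the shifts at which it contains a level of index $>j$. These two sets cover $I$, so they intersect. At a common point both $k_j$ and $k_{j+1}$ lie in the window.

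\begin{theorem}\label{t1}
For almost every $r$, and for every transcendental $r$ if $B$ is the unit disk, the following holds. For all $I$ and $\Lambda$ there is $c>0$ such that, for large $K$, the number of passages with $z_\alpha\le K$ is at least $cK^2(\log K)^{1/90}$.
\end{theorem}

We begin with the classical orbits. For an odd prime $q$ and $1\le p<q/2$, the empty disk has a one-parameter family of closed $(p,q)$-polygons. Their impact parameter is $\cos(\pi p/q)$ and their length is the algebraic integer
\[
\ell_{pq}=2q\sin(\pi p/q).
\]

\begin{lemma}\label{len}
(a) The numbers $\ell_{pq}$ are linearly independent over $\mathbb Q$.

(b) For $r$ as in Theorem \ref{t1} and rational $\delta$, every closed billiard ray of length $\ell_{pq}$ in $\Omega$ is a $(p,q)$-polygon that avoids the interior of $O$.
\end{lemma}

\pf (a) The number $\zeta=-e^{i\pi/q}$ is a primitive $q$-th root of unity, and $i\ell_{pq}=(-1)^pq(\zeta^p-\zeta^{-p})$. Since $\zeta,\dots,\zeta^{q-1}$ are independent, so are the lengths with one $q$. To a relation involving several primes, apply the automorphism that is complex conjugation on one of the cyclotomic fields and the identity on the others. It shows that the part belonging to that prime vanishes by itself.

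(b) Rays tangent to $O$ continue straight. Closed rays gliding along the outer circle have lengths in $2\pi\mathbb N$, which are not algebraic. Hence a closed ray of length $\ell=\ell_{pq}$ is a polygon with finitely many transversal reflections.

Suppose that one of the reflections is on $\Gamma$. The length $\mathcal L(s,r)$, as a function of the boundary coordinates $s$ of the vertices, is critical in $s$. Moreover
\[
\partial_r\mathcal L=-2\sum V\cos\phi_i<0,
\]
where $\phi_i$ are the angles of incidence on $\Gamma$. So $\{\mathcal L=\ell\}$ is locally a smooth graph $r=R(s)$, and our $r$ is a critical value of $R$. Countably many graphs suffice for all such polygons, all $(p,q)$ and all rational $\delta$. By Sard's theorem these $r$ form a null set.

If $B$ is the unit disk and $r$ is transcendental, take a derivation $\partial$ of the field $\mathbb R$ with $\partial r=1$. It annihilates the algebraic numbers $\delta$ and $\ell$. The vertices $x_i$ satisfy $|x_i|^2=1$ or $|x_i-\delta e_1|^2=r^2$. Thus the normal component of $\partial x_i$ is $0$ on the outer circle and $1$ on $\Gamma$. Apply $\partial$ to $\ell=\sum|x_{i+1}-x_i|$ and use the law of reflection. This gives $0=-2\sum\cos\phi_i$, a contradiction.

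The ray is therefore a polygon of the empty disk. Let it have $q'$ sides and winding number $p'\le q'/2$, so that $q'\sin(\pi p'/q')=q\sin(\pi p/q)$. Let $d$ be the reduced denominator of $p'/q'$. At a prime ideal over $q$, normalized so that $q$ has valuation $1$, the number $2\sin(\pi p'/q')$ has valuation $q^{1-a}/(q-1)$ if $d=q^a$, and $0$ otherwise. The ratio of the two sines is rational and so has integer valuation. This forces $d=q$. The ratio is then a cyclotomic unit, and being positive and rational it equals $1$. Hence $(p',q')=(p,q)$. \eop

The function $\rho^2$ is strictly convex in $\delta$. We can therefore fix rational $\delta_0,\delta_1\in I$ at which $\rho$ takes values $\rho_0<\rho_1$. For each level of either parity, let $T$ be the interval between $k_j(\delta_0)$ and $k_j(\delta_1)$. Let $D(s)$ be the number of these intervals that contain $s$.

The next lemma bounds the displacement of the levels from below. The $k^{1/2}$ contribution of a family of polygons is known from Balian and Bloch \cite{bb}, and such contributions were used to bound Weyl remainders from below in \cite{ept}. Here the shift switches one contribution off.

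\begin{lemma}\label{disp}
For $r$ as in Theorem \ref{t1} there is a Schwartz function $\Phi$ such that
\[
\int|\Phi'(s-k)|\,D(s)\,ds\ge ck^{1/2}\qquad\text{for all large }k.
\]
\end{lemma}

\pf Take a short closed interval in $(\rho_0,\rho_1)$ close to $\rho_1$. For $L$ in this interval, and for unit vectors $e$ in a fixed arc, the line $x\cdot e=L$ cuts the interior of the hole at $\delta_1$. The normals to the sides of a $(p,q)$-polygon are spaced by $2\pi/q$. So we can choose a large prime $q$ and $\vartheta=\pi p/q$, with $\cos\vartheta$ in the interval, such that every $(p,q)$-polygon is blocked at $\delta_1$. None is blocked at $\delta_0$. By Lemma \ref{len}, the closed rays of length $\ell=\ell_{pq}$ are exactly these polygons at $\delta_0$, and there are none at $\delta_1$.

Let $\hat\Phi(t)=\int\Phi(y)e^{-ity}dy$ be smooth and supported in a small neighborhood of $\ell$, with $\hat\Phi(\ell)=1$. Put
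\[
U=\Phi(\sqrt H-k)=\frac1{2\pi}\int\hat\Phi(t)e^{it(\sqrt H-k)}dt .
\]
At $\delta_1$ put $A=0$. At $\delta_0$ put $A=\chi\,\psi(-i\partial_\theta/k)\,\chi$. Here $\chi$ is as in (\ref{qm}) with $\rho_0<\varrho<\cos\vartheta$. The function $\psi$ is smooth and even, equals $1$ near $\pm\cos\vartheta$, and is supported in a small neighborhood of these two points.

\emph{Localization.} We claim that
\begin{equation}\label{poisson}
\tr U=\tr AU+O(k^{-\infty}).
\end{equation}
This is the usual proof of the Poisson relation \cite{ps} with a cutoff inserted. We use the Melrose--Sj\"ostrand theorem \cite{ms} in its semiclassical form, which is the following. Let $R,R'$ be pseudodifferential cutoffs with parameter $1/k$, tangential near $\partial\Omega$. If no generalized ray of length $t\in\operatorname{supp}\hat\Phi$ joins their microsupports, then $\|RUR'\|=O(k^{-\infty})$.

The curvature of $\partial\Omega$ does not vanish, so the generalized rays form a continuous flow on the compressed unit cosphere bundle. Its time-$\ell$ map has no fixed point on the compact microsupport of $1-A$. Cover this microsupport by finitely many open sets, each with closure disjoint from its own images at times near $\ell$. Take $\operatorname{supp}\hat\Phi$ within these times. A partition of unity then writes $(1-A)U$, up to $O(k^{-\infty})$ in trace norm, as a finite sum of terms $R'RU$, with $R$ and $R'$ microsupported in the same open set. We have $\tr R'RU=\tr RUR'$, and $U$ has rank $O(k^2)$ up to $O(k^{-\infty})$ in trace norm. This proves (\ref{poisson}). In particular $\tr U=O(k^{-\infty})$ at $\delta_1$.

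\emph{Reduction to the empty disk.} At $\delta_0$ we have
\[
\tr AU=\sum_\alpha\psi(m/k)\langle U\chi\varphi_\alpha,\chi\varphi_\alpha\rangle .
\]
Fix a small $\eta>0$. For an eigenfunction $u_j$, the function $(\Delta+k_j^2)^N\chi u_j$ is an $N$-fold commutator of $\Delta$ with $\chi$ applied to $u_j$, so its norm is $O(k_j^N)$. If $|k_j-k|\le\eta k/2$, the modes with $|z_\alpha-k|>\eta k$ therefore carry $O(k^{-\infty})$ of the norm of $\chi u_j$. For the other $j$, the factor $\Phi(k_j-k)$ is negligible. Hence these modes contribute $O(k^{-\infty})$ to the sum. For the remaining modes the bound (\ref{qm}) is exponentially small. Thus
\[
\tr U=2\sum_{m,n\ge1}\psi(m/k)\,\Phi(j_{m,n}-k)+O(k^{-\infty}).
\]

\emph{Evaluation.} Write $m=k\cos\beta$ and $G=G(k,m)$. By (\ref{deb}), we may replace $j_{m,n}-k$ by $(\pi n-\pi/4-G)/\sin\beta$ at a total cost $O(1)$. Poisson summation in $n$ turns the inner sum into
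\[
\frac{\sin\beta}{\pi}\sum_{N\in\mathbb Z}\hat\Phi(2N\sin\beta)\,e^{-2iN(G+\pi/4)} .
\]
Only $N=q$ survives, because the supports are small. Poisson summation in $m$ then gives integrals with phases $-2qG-2\pi N'm$, $N'\in\mathbb Z$. Since $\partial_mG=-\beta$, the only stationary point is $N'=p$, $\beta=\vartheta$. The second derivative there is $-2q/(k\sin\vartheta)$. Stationary phase yields
\[
|\tr U|=2\Big(\frac{k\sin^3\vartheta}{\pi q}\Big)^{1/2}+O(1)\qquad\text{at }\delta_0 .
\]
The two traces differ by $\sum[\Phi(k_j(\delta_0)-k)-\Phi(k_j(\delta_1)-k)]$. The modulus of this sum is at most $\int|\Phi'(s-k)|D(s)\,ds$. \eop

We turn to the gaps in the set $\mathcal Z=\{z_\alpha:L_\alpha\in\Lambda\}$. Part (a) below adapts the argument of Bambah and Chowla for sums of two squares \cite{bc}. Part (b) supplies the gain that we need.

\begin{lemma}\label{gap}
Let $Q=(\log K)^{1/9}$ and $\varepsilon=Q^{-1/10}$. Consider the windows $W_i=[i,i+1)$ with integer $i\in[K/2,3K]$.

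(a) Every point of every window is within $CK^{-1/2}$ of $\mathcal Z$.

(b) In all but $O(KQ^{-4/5})$ windows, every point is within $C\varepsilon K^{-1/2}$ of $\mathcal Z$.
\end{lemma}

\pf Let $q\le2Q$ be an odd prime, and let $\vartheta=\pi p/q$ have its cosine in the middle third of $\Lambda$. For $s\asymp K$ put
\[
f(m)=\frac q\pi\Big(G(s,m)+\vartheta m+\frac\pi4\Big).
\]
The equation $G(s,m)=\pi(n-\frac14)$ is the same as $f(m)=pm+qn$. The function $f$ attains its minimum $s\ell_{pq}/2\pi+q/4$ at $m=s\cos\vartheta$, and $f''\asymp q/s$ nearby. Let $y=y_{pq}(s)\in[0,1)$ be the fractional part of $-s\ell_{pq}/2\pi-q/4$. Then $\nu=\min f+y$ is an integer.

At a real solution $m_*$ of $f(m_*)=\nu$ we have $|f'(m_*)|\le C(qy/s)^{1/2}$. Choose an integer $m$ with $|m-m_*|\le q$ and $pm\equiv\nu\pmod q$, and put $n=(\nu-pm)/q$. Then
\[
|G(s,m)-\pi(n-\tfrac14)|=\frac\pi q|f(m)-\nu|\le C(qy/s)^{1/2}+Cq^2/s .
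\]
Since $\partial_sG\ge c$, formula (\ref{deb}) gives
\begin{equation}\label{dist}
\operatorname{dist}(s,\mathcal Z)\le C\big(q\,y_{pq}(s)/s\big)^{1/2}+Cq^2/s .
\end{equation}
One fixed pair $(p,q)$ proves (a).

For (b) we use all such pairs with $Q<q\le2Q$. There are at least $cQ^2/\log Q$ of them. Put $\kappa=\varepsilon^2/Q=Q^{-6/5}$. Let $0\le F\le1$ be a fixed smooth bump, rescaled to have support $[\kappa,2\kappa]\subset\mathbb R/\mathbb Z$. Put
\[
Z(s)=\sum_{p,q}F(y_{pq}(s)),\qquad M=\sum_{p,q}\int F\ge cQ^{4/5}/\log Q .
\]
If the $y_{pq}$ were independent and uniform, $Z-M$ would be a sum of independent centered variables, each bounded by $1$, with total variance at most $M$. Its eighth moment would be at most $CM^4$. We show that the mean of $(Z-M)^8$ over $s\in[K/4,4K]$ differs from that moment by $o(1)$.

The Fourier coefficients of $F$ have bounded $\ell^1$ norm, and those of order above $Q^2$ sum to $O(Q^{-\infty})$. Discard the latter and expand $(Z-M)^8$. The result is a sum of exponentials $e^{i\omega s}$ whose coefficients have total modulus $O(Q^{16})$. Each frequency $\omega$ is a combination of at most eight lengths $\ell_{pq}$, with integer coefficients $O(Q^2)$.

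By Lemma \ref{len}(a), the terms with $\omega=0$ are exactly those that survive for independent variables. Any other $\omega$ is a nonzero algebraic integer of degree $O(Q^8)$ whose conjugates are $O(Q^3)$. Its norm has modulus at least $1$, so
\[
|\omega|\ge\exp(-CQ^8\log Q)\ge K^{-1/2}.
\]
These terms contribute $O(Q^{16}K^{-1/2})$ to the mean, which proves the claim about the moment.

By Markov's inequality, $\{Z=0\}$ has measure at most $CKM^{-4}\le CKQ^{-3}$ in $[K/4,4K]$. Each $y_{pq}$ decreases modulo $1$ at a rate below $Q$. So if all $y_{pq}(s)$ exceed $2\kappa$, then $Z$ vanishes on $[s-\kappa/Q,s]$, an interval of length $Q^{-11/5}$. Hence only $O(KQ^{-4/5})$ windows contain such a point $s$. In every other window, (\ref{dist}) applies at each point with some $y_{pq}\le2\kappa$, and this gives (b). \eop

\noindent\emph{Proof of Theorem \ref{t1}.} Let $KP_i$ be the number of passages between $\delta_0$ and $\delta_1$ with $z_\alpha\in W_i$. Let $X_i=K^{-1/2}\int_{W_i}D$.

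Suppose that every point of $W_i$ is within $d$ of $\mathcal Z$, where $\varepsilon K^{-1/2}\le d\le CK^{-1/2}$. An intersection $T\cap W_i$ of length $t$ then contains at least $t/4d-2$ points of $\mathcal Z$ that are at least $2d$ away from each other and from its ends. Both parities occur at each of these points, so each gives a passage. The separation ensures that the corresponding quasicrossings are distinct.

Only $O(K)$ intervals $T$ have an end in $W_i$. For the others that meet $W_i$ we have $t=1$ and $t/4d-2\ge t/8d$. Summing over $T$ gives $KP_i\ge K^{1/2}X_i/8d-CK$. By Lemma \ref{gap},
\begin{equation}\label{xp}
X_i\le C(P_i+1)\ \text{ in all windows},\qquad X_i\le C\varepsilon(P_i+1)\ \text{ in the windows of part (b)}.
\end{equation}

For integer $k\in[K,2K]$, Lemma \ref{disp} gives $\sum_iw_{i-k}X_i\ge c$, where $w_l=\sup_{[l,l+1]}|\Phi'|$ decreases rapidly. Points $s$ outside our windows are negligible here because $D(s)=O(s^2)$. For at least $K/2$ of these $k$, all windows with $|i-k|\le Q^{1/2}$ are as in Lemma \ref{gap}(b). Sum over such $k$ and use (\ref{xp}):
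\[
cK\le C\Big(\varepsilon+\sum_{|l|>Q^{1/2}}w_l\Big)\sum_i(P_i+1)\le C\varepsilon\sum_i(P_i+1).
\]
Hence $\sum_iKP_i\ge cK^2/\varepsilon=cK^2(\log K)^{1/90}$ for large $K$. Replacing $K$ by $K/4$ finishes the proof. \eop

\section{Quantum-Classical Correspondence, Mode Exchange and Dynamical Tunneling}

To identify the states that meet, we first describe the eigenfunctions at a typical fixed parameter. The idea of averaging over a monotone parameter comes from Wegner \cite{wegner}, Hassell \cite{hassell} and Gomes \cite{gomes}. We apply it on the exponential scale.

\begin{lemma}\label{coef}
Fix $\delta$. For almost every $r$, the quantity $v$ is the same for all eigenfunctions of a given wave number $k$ and parity. Moreover, uniformly over the modes with $|z_\alpha-k|\le1/k$,
\begin{equation}\label{key}
|a_\alpha|^2\le\exp\big(-|\log v+2kS_\rho(L_\alpha)|+o(k)\big).
\end{equation}
\end{lemma}

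\pf The eigenvalues $\lambda_j=k_j^2$ increase with $r$ and lie on analytic branches \cite{kato}. Distinct branches meet at only countably many $r$. At all other $r$, Hadamard's formula gives $v=d\lambda_j/dr$ for every eigenfunction of $\lambda_j$ of the given parity. Over a compact interval of radii, monotonicity gives
\[
\int\mathbf 1_{\{|\lambda_j-z_\alpha^2|\le3\}}\,\frac{d\lambda_j/dr}{|\lambda_j-z_\alpha^2|+e^{-z_\alpha^2}}\,dr\le2\log(1+3e^{z_\alpha^2})\le Cz_\alpha^2 .
\]
Only $O(z_\alpha^2)$ indices $j$ contribute. Multiply by $z_\alpha^{-8}$ and sum over $j$ and $\alpha$. Since $\sum z_\alpha^{-4}<\infty$, the resulting integrand is finite for almost every $r$. For such $r$,
\begin{equation}\label{weg}
v\le Cz_\alpha^8\big(|k^2-z_\alpha^2|+e^{-z_\alpha^2}\big)\qquad\text{whenever }|z_\alpha-k|\le1/k .
\end{equation}

Next let $g=\sum_{|z_\alpha-k|\le1/k}a_\alpha\varphi_\alpha$. Because $u=0$ on $O$, (\ref{loc}) gives $\|g\|^2_{L^2(O)}\le Ck^{3/2}v$. On each circle $|x|=\varrho$, the function $g$ is a trigonometric polynomial with $N=O(k^{2/3})$ terms. Different $\alpha$ of one parity have different $m$ in this sum, since consecutive zeros of $J_m$ are more than $3$ apart.

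The Tur\'an--Nazarov inequality \cite{nazarov} bounds each coefficient of an $N$-term trigonometric polynomial by $(C/|E|)^{N-1}$ times its supremum on any measurable set $E$. Fix a small $\eta>0$. For $\varrho\in[\rho-2\eta,\rho-\eta]$, the circle $|x|=\varrho$ meets $O$ in an arc of angle at least $c(\eta)$. Take for $E$ the part of this arc where $|g|^2$ is at most twice its mean over the arc. It is at least half of the arc, so
\[
|a_\alpha|^2J_m(z_\alpha\varrho)^2\le C(\eta)^N\int_{\rm arc}|g|^2d\theta .
\]
Integrate in $\varrho$, use (\ref{low}), and let $\eta$ tend to zero slowly with $k$. We obtain
\begin{equation}\label{half}
|a_\alpha|^2\le v\,e^{2kS_\rho(L_\alpha)+o(k)} .
\end{equation}

It follows that $v\ge e^{-Ck}$. Indeed, if $v\le k^{-2}$, then by (\ref{loc}) some coefficient of $g$ has $|a_\alpha|^2\ge1/k$, and (\ref{half}) applies to it. The term $e^{-z_\alpha^2}$ in (\ref{weg}) is therefore negligible, and $|k^2-z_\alpha^2|\ge ck^{-8}v$. Inserting this into (\ref{green}) gives
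\[
|a_\alpha|^2\le Ck^Cv^{-1}e^{-2kS_\rho(L_\alpha)} .
\]
Together with (\ref{half}), this is (\ref{key}). \eop

\begin{theorem}\label{t2}
Fix $\delta$. For almost every $r$ the following holds.

(a) Every weak limit of $\mu_u$ along eigenfunctions with $k\to\infty$ is either a unit mass at one point $L>\rho$ or is carried by $[0,\rho]$.

(b) Let $b>\rho$. Every mode with $L_\alpha\ge b$ and large $z_\alpha$ has a level of its parity within $e^{-cz_\alpha}$ of $z_\alpha$, all of whose eigenfunctions have $\mu_u$-mass $1-o(1)$ within $o(1)$ of $L_\alpha$.
\end{theorem}

\pf (a) Since $e^{-Ck}\le v\le Ck^2$, we can pass to a subsequence with $-(\log v)/2k\to\sigma\ge0$. Suppose $\sigma>0$. By (\ref{loc}), the modes with $|z_\alpha-k|>1/k$ have vanishing weight. By (\ref{key}), the others concentrate at the unique $L$ with $S_\rho(L)=\sigma$. Suppose instead $\sigma=0$. Then (\ref{key}) and the second bound in (\ref{loc}) give $\mu_u([b,1))\to0$ for every $b>\rho$.

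(b) By (\ref{qm}), almost all of the norm of $\chi\varphi_\alpha$ lies on levels within $e^{-cz_\alpha}$ of $z_\alpha$. There are $O(z_\alpha)$ such levels, so one of their eigenfunctions has $|a_\alpha|\ge1/z_\alpha$. Then (\ref{key}) gives $\log v=-2kS_\rho(L_\alpha)+o(k)$. This value of $v$ is shared by all eigenfunctions of that level, and the argument of (a) applies to them. \eop

We now show that this separation breaks down somewhere in every interval of shifts.

\begin{theorem}\label{t3}
For almost every $r$ the following holds for all $I$, $\Lambda$, $b\in(\rho_I,\min\Lambda)$ and $0<\gamma<S_{\rho_I}(b)$. There are infinitely many modes $\alpha$ with $L_\alpha\in\Lambda$, each with a level $k_j$ of its parity and shifts $\delta',\delta''\in I$, such that as $z_\alpha\to\infty$:

(i) At $\delta'$, every eigenfunction of the level has $\mu_u$-mass $1-o(1)$ within $o(1)$ of $L_\alpha$.

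(ii) At $\delta''$, every eigenfunction of the level has $\mu_u([b,1))=o(1)$.

(iii) For each fixed $w\in(0,1)$, at some intermediate shift the level has an eigenfunction $u$ with $\mu_u([b,1))=w$. At that shift another level of the same parity lies within $e^{-\gamma k}$ of $k=k_j$.

(iv) At the same shift there is a normalized state $f$ whose evolution $e^{-i\tau H}f$ has $L\ge b$ with probability $1-o(1)$ for all $|\tau|\le e^{\gamma k}$. If the level is simple in its parity class, the long-time average of the probability of $L<b$ is at least $w(1-w)-o(1)$.
\end{theorem}

\pf Take $r$ for which Theorem \ref{t1} holds and Theorem \ref{t2} holds at every rational shift. The proof of Theorem \ref{t1} provides passages $(j_0,\alpha)$ between $\delta_0$ and $\delta_1$ with $z=z_\alpha$ arbitrarily large. Assume that $k_{j_0}(\delta_0)<z-1/z$ and $k_{j_0}(\delta_1)>z+1/z$. The opposite case is symmetric.

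Let $k_j$ be the level given by Theorem \ref{t2}(b) at $\delta'=\delta_0$. It satisfies (i). Also $j>j_0$, and therefore $k_j(\delta_1)>z+1/z$. So $k_j$ sweeps the interval $[z+1/(2z),z+1/z]$. There are only $O(z^2)$ Bessel zeros below $z+1$, so this interval has a point at distance at least $cz^{-3}$ from all of them. Let $\delta''$ be a shift at which $k_j$ reaches this point. Then (\ref{loc}) gives (ii).

Between $\delta'$ and $\delta''$ the level consists of finitely many pieces of analytic branches. Each piece carries an eigenfunction that is continuous up to its ends \cite{kato}. At a junction, the two limiting eigenfunctions can be joined, up to sign, in the unit sphere of the eigenspace. The quantity $\mu_u([b,1))$ is continuous along this path and runs from $1-o(1)$ to $o(1)$. Hence it takes the value $w$.

For this $u$, choose $\gamma'$ and the cutoff $\chi$ so that $\gamma<\gamma'<S_\varrho(b)$ and $\varrho>\rho_I$. Put
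\[
g=\sum_{L_\beta\ge b,\ |z_\beta-k|<e^{-\gamma'k}}a_\beta\varphi_\beta,\qquad f=\frac{\chi g}{\|\chi g\|}.
\]
By (\ref{loc}), $\|g\|^2=w+o(1)$. By (\ref{qm}),
\[
\langle f,u\rangle^2=w+o(1),\qquad \mu_f([b,1))=1-o(1),\qquad \|(H-k^2)f\|\le Cke^{-\gamma'k}.
\]
The component of $f$ orthogonal to $u$ has squared norm $1-w+o(1)$ and obeys the same residual bound. The spectral theorem on the orthogonal complement of $u$ now gives the second level in (iii).

Furthermore $\|e^{-i\tau H}f-e^{-i\tau k^2}f\|\le C|\tau|ke^{-\gamma'k}$, which gives the first claim of (iv). Let $\Pi$ project on the modes with $L_\beta<b$, and let $E_\lambda$ be the eigenprojections of $H$. The time average of $\|\Pi e^{-i\tau H}f\|^2$ equals $\sum_\lambda\|\Pi E_\lambda f\|^2$. If the level is simple, the term $\lambda=k^2$ alone equals $\langle f,u\rangle^2(1-w)=w(1-w)+o(1)$. \eop

The simplicity required in (iv) is the rule of von Neumann and Wigner. It holds after an arbitrarily small deformation of the hole. Put $r=1$ and describe $B$ by its support function $h$ in the Banach space
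\[
\mathcal X=\Big\{\sum_{n\ge0}c_n\cos n\theta:\ \sum_{n\ge0}|c_n|e^n<\infty\Big\}.
\]
Circular holes correspond to constant $h$.

\begin{corollary}\label{cor}
For a residual set of bodies $B$ in $\mathcal X$, levels of equal parity do not meet at any shift. Moreover, for all $I,\Lambda,b,\gamma$, infinitely many levels have $\mu_u(\Lambda)=1-o(1)$ at some $\delta'\in I$ and satisfy (ii)--(iv). For these holes the quasicrossings are avoided crossings, and the tunneling in (iv) takes place.
\end{corollary}

\pf The first claim follows by the transversality method of Teytel \cite{teytel}. Near a hole that has an eigenvalue of multiplicity $N\ge2$ in one class, the corresponding $N$ eigenvalues are those of a smooth symmetric matrix $\mathsf A(h)$. Hadamard's formula gives
\[
d\mathsf A_{il}(\dot h)=\int_\Gamma f_if_l\,\dot h\,ds,\qquad f_i=\partial_nu_i .
\]
The differentials of $\mathsf A_{11}-\mathsf A_{22}$ and $\mathsf A_{12}$ are independent. Otherwise a nontrivial combination of the even functions $f_1^2-f_2^2$ and $f_1f_2$ would vanish. Such a combination is a product of two nontrivial linear combinations of $f_1$ and $f_2$. Some eigenfunction would then have zero Cauchy data on an arc, which is impossible.

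Multiplicity $N$ can therefore persist only within a submanifold of codimension two. By separability, countably many such submanifolds contain all degeneracies. A shift adds $\delta\cos\theta$ to $h$. On each submanifold, the projection to $\mathcal X/\mathbb R\cos\theta$ is Fredholm of index $-1$, so its image is meager \cite{smale}. This proves the first claim.

Now fix rational $I,\Lambda,b$ and an integer $N$, and consider the open set of $h$ with $\rho_I<b<\min\Lambda$. Require a level of index above $N$ whose eigenfunctions all have $\mu_u(\Lambda)>1-1/N$ at one shift in $I$, and all have $\mu_u([b,1))<1/N$ at another. This condition is open in $h$, because eigenspaces are upper semicontinuous. It is dense, because Theorem \ref{t3}, used with a smaller $\Lambda$, gives it for almost every dilate of $B$. Intersect these countably many sets. The proofs of (iii) and (iv) used only the two endpoint properties, (\ref{qm}) and (\ref{loc}), so they apply unchanged. \eop

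\section{The Conclusions}

The quasicrossing and mode exchange computed in \cite{source} recur at arbitrarily high energy. For almost every inner radius they occur in every interval of shifts and for every band of whispering gallery tori, and the mean number of quasicrossings per whispering gallery level diverges. The cause is the blocking of periodic polygons by the hole, an effect that the smooth Weyl terms do not see. At a typical fixed parameter, on the other hand, all high states of definite parity separate into regular and irregular ones.

Several questions remain open. For an exact circle we have not excluded exact degeneracies, so the tunneling bound is conditional there. Our count omits algebraic radii and is probably far below the true one. Finally, we identify irregular states only by $L<b$, where $b$ may be any number just above $\rho_I$. Their distribution between the chaotic sea and its islands is not determined.

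\end{document}
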